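\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\bt}{{\mathord{\bowtie}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fin}{\hfill$\Diamond$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Emulating Higher-Order Interactions]{Emulating Higher-Order Interactions: Synchrony Determines the Limit Flows of Coupled Cell Hypernetworks}
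\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hypergraph of a network dynamical system forces certain synchrony patterns to be invariant, and it limits how many cells can interact at once. We show that, for oscillators of dimension at least two, only the first restriction survives when one takes limits of flows. More precisely, a flow in which every cell rotates is a locally uniform limit of flows of a given hypernetwork if and only if it preserves the robust synchrony patterns of two disjoint copies of that hypernetwork. The approximating systems are autonomous and have the same cells and the same phase space. After a change of coordinates, the approximation is smooth wherever no two cells share a state. For convergence in measure, the same criterion applies to arbitrary flows with cells in $\R^d$, $d\geq3$. For nonidentical oscillators of any dimension, including phase oscillators, we show that every structurally stable behavior occurs with pairwise coupling on any strongly connected graph.
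\end{abstract}

\maketitle

\section{Introduction}

Many systems of interacting units are modeled by differential equations whose form is dictated by a combinatorial object. In the theory of coupled cell networks~\cite{SGP03,GST05} this object is a directed graph. If the cells are identical, with states $x_i$ in a phase space~$V$, and their inputs add up, then the equations read
\begin{equation}\label{eq:pair}
\dot x_i=f(x_i)+\sum_j w_{ij}\,Q_1(x_i;x_j).
\end{equation}
All interactions in~\eqref{eq:pair} are \emph{pairwise}. The \emph{coupled cell hypernetworks} of Aguiar, Bick, and Dias~\cite{ABD23} replace the graph by a weighted directed hypergraph, which leads to
\begin{equation}\label{eq:hyper}
\dot x_i=f(x_i)+\sum_j w_{ij}\,Q_1(x_i;x_j)+\sum_{j,k}w_{ijk}\,Q_2(x_i;x_j,x_k)+\dotsb.
\end{equation}
They ask which dynamical features the hypergraph imposes on all such equations, and they identify one: The balanced equivalence relations on the cells correspond to the synchrony patterns that are invariant for every choice of $f,Q_1,Q_2,\dotsc$. See~\cite{GNR23} for a nonadditive version of this result.

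It is natural to expect further constraints. Higher-order interactions have been linked to chaos, multistability, and heteroclinic dynamics~\cite{BAR16,BG24}, and there is an ongoing discussion of when they are needed; cf.~\cite{BGHS23,B25,ABG26} for reviews. In fixed coordinates the order of interaction can be read off from the equations~\cite{KM26,R26}, so~\eqref{eq:hyper} is a strictly larger class of vector fields than~\eqref{eq:pair}. This does not tell us whether its solutions can do more.

\begin{exam}\label{ex:first}
Let $\T=\R/2\pi\Z$ and consider $n\geq3$ cells $x_i=(y_i,r_i)\in\T\times\R$ with
\begin{equation}\label{eq:first}
\dot y_i=2+\frac1{n^2}\sum_{j,k=1}^n\sin(y_j+y_k-2y_i),\qquad \dot r_i=-r_i.
\end{equation}
The mixed derivatives of the right-hand side show that~\eqref{eq:first} is not pairwise, and that it is not a uniform limit of pairwise vector fields. Nevertheless, given $T,\delta>0$, we will find a smooth function~$g$ such that \emph{every} solution of
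\[
\dot x_i=\sum_{j=1}^n g(x_i,x_j)
\]
that starts in $\{|r_1|,\dotsc,|r_n|\leq1\}$ stays, for $0\leq t\leq T$, within~$\delta$ of the solution of~\eqref{eq:first} with the same initial value. The directed ring $\dot x_i=g(x_i,x_{i-1})$ can do the same.

This raises the questions we answer here. Which flows can a given hypernetwork approximate? When can one hypernetwork reproduce the dynamics of another? Can the approximation be made strong enough to transfer attractors exactly?\fin
\end{exam}

Our main result is that synchrony is the only obstruction. Call a vector field~$F$ \emph{compatible} with a hypernetwork~$\Hc$ if $F\times F$ preserves the synchrony subspaces of two disjoint copies of~$\Hc$. Suppose that $V=\T\times\R^{d-1}$, $d\geq2$, and that the phase of each cell increases along~$F$. We prove that the flow of~$F$ is a locally uniform limit of flows of~$\Hc$ if and only if $F$ is compatible with~$\Hc$ (Theorem~\ref{thm:main}). Up to conjugacy, the vector fields then converge with all derivatives wherever the cells have distinct states. For $V=\R^d$, $d\geq3$, compatibility characterizes the limits in measure, with no assumption on~$F$ (Theorem~\ref{thm:measure}). Thus a finite lattice of partitions decides whether one hypernetwork can reproduce another (Corollary~\ref{cor:compare}). For nonidentical oscillators of any dimension $d\geq1$, pairwise systems on any strongly connected graph are dense up to smooth conjugacy (Theorem~\ref{thm:nonid}).

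It is known that higher-order terms can emerge from pairwise coupling: through phase reduction~\cite{LP19,MNB26}, through normal form transformations~\cite{N22}, and by eliminating fast adaptive weights~\cite{KM26}. These works compute the corrections that a given pairwise system produces; conversely, \cite{C26} fits pairwise models to particular higher-order systems. Here the target is arbitrary, its coupling need not be weak, and no variables are added. The closest universality results that we know are those of Li, Lin, and Shen~\cite{LLS22} and of Agrachev and Letrouit~\cite{AL24}. They use time-dependent controls in equivariant systems to approximate maps in~$L^p$ or to steer finitely many states. We approximate whole flows by autonomous equations, on any hypergraph, and uniformly up to and including the synchrony subspaces.

The proofs draw on several established ideas. Doubling a network is a device of Golubitsky, Romano, and Wang~\cite{GRW12}. The link between trees and balanced colorings is due to Dvo\v{r}\'ak~\cite{D10}, and Stone--Weierstrass arguments like ours are used for graph neural networks~\cite{AzL21}. Fast oscillations produce Lie brackets~\cite{KJ87}, and we iterate this effect in the manner of Agrachev and Sarychev~\cite{AS05}. The new difficulty is that there is no external clock. Each cell has to supply its own, and the clocks of identical cells resonate. The key step, Lemma~\ref{lem:cut}, removes these resonances.

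The paper is organized as follows. Section~\ref{sec:prelim} describes the compatible functions of a hypernetwork. Section~\ref{sec:averaging} introduces our notion of approximation and the averaging tools. The main theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:pair} we apply them to pairwise networks and show by examples where they stop being true. Section~\ref{sec:discussion} discusses the results and some open questions.

\section{Preliminaries on coupled cell hypernetworks}\label{sec:prelim}

Throughout, $C=\{1,\dotsc,n\}$ is the set of cells, and $V$ is either~$\R^d$ or $\T\times\R^{d-1}$. We write~$y$ for the first coordinate on~$V$, $\dy(v)$ for the first entry of a vector $v\in\R^d$, and $\e_1,\dotsc,\e_d$ for the standard basis. Smooth means~$C^\infty$, and $\Omega$ is an open subset of~$V^n$. A state $x\in V^n$ is \emph{collision-free} if $x_i\neq x_j$ for $i\neq j$. A set is collision-free if all its points are.

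\subsection{Admissible and compatible vector fields}
As in~\cite{ABD23}, a \emph{hypernetwork}~$\Hc$ on~$C$ has finitely many hyperedges. Each has a real weight, a nonempty set of cells as its head, and a nonempty multiset of cells as its tail. The \emph{order} of~$\Hc$ is the largest size of a tail. For $J=(j_1,\dotsc,j_k)\in C^k$, let $w_{iJ}$ be the total weight of the hyperedges with tail $\{j_1,\dotsc,j_k\}$ whose head contains~$i$, divided by the number of distinct orderings of this tail. The \emph{admissible} vector fields are
\begin{equation}\label{eq:adm}
G_i(x)=f(x_i)+\sum_k\sum_{J\in C^k}w_{iJ}\,Q_k(x_i;x_{j_1},\dotsc,x_{j_k})
\end{equation}
with smooth, possibly zero, $\R^d$-valued functions $f,Q_k$. Since $w_{iJ}$ is symmetric in~$J$, it makes no difference whether we require~$Q_k$ to be symmetric in its last~$k$ arguments.

An equivalence relation~$\bowtie$ on~$C$ is \emph{balanced} if for all~$k$ and all classes $D_1,\dotsc,D_k$ the number
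\begin{equation}\label{eq:bal}
\sum_{J\in D_1\times\dotsb\times D_k}w_{iJ}
\end{equation}
depends only on the class of~$i$. This is the definition of~\cite{ABD23}, with absent patterns given weight zero. The \emph{synchrony subspace} $\Delta_\bt=\{x\mid x_i=x_j\text{ if }i\bowtie j\}$ of a balanced relation is invariant under every admissible vector field.

\begin{Def}
Let $2\Hc$ be the disjoint union of two copies of~$\Hc$. For $x,x'\in V^n$ and $i,i'\in C$, write $(x,i)\sim(x',i')$ if there is a balanced relation~$\bowtie$ of~$2\Hc$ with $(x,x')\in\Delta_\bt$ that relates cell~$i$ of the first copy to cell~$i'$ of the second. A smooth map $a=(a_1,\dotsc,a_n):\Omega\to(\R^m)^n$ is \emph{compatible} with~$\Hc$ if $a_i(x)=a_{i'}(x')$ whenever $x,x'\in\Omega$ and $(x,i)\sim(x',i')$.\fin
\end{Def}

\begin{rem}\label{rem:comp}
(i) A balanced relation of~$\Hc$ induces one of~$2\Hc$ that also relates the two copies of each cell, and a balanced relation of~$2\Hc$ restricts to a balanced relation on each copy. Hence compatible vector fields are tangent to the synchrony subspaces of~$\Hc$, and $F$ is compatible if and only if $F\times F$ is tangent to those of~$2\Hc$. In particular, admissible vector fields are compatible.\\
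(ii) Let $U(i)$ be the set of cells \emph{upstream} of~$i$. This is the smallest set that contains~$i$ and, along with a cell~$j$, all entries of any~$J$ with $w_{jJ}\neq0$. Pairing the two copies of each cell of~$U(i)$ is balanced. So $(x,i)\sim(x',i)$ if $x$ and~$x'$ agree on~$U(i)$.\\
(iii) A permutation~$\sigma$ of~$C$ preserves the weights~$w_{iJ}$ if and only if pairing each cell~$j$ of the first copy with cell~$\sigma(j)$ of the second is balanced. Thus the synchrony of~$2\Hc$ also records the symmetries of~$\Hc$.\fin
\end{rem}

\subsection{Tree functions}
A \emph{tree} is built from a single vertex, its root, by repeating the following step finitely often: Choose a vertex~$v$, and add a hyperedge $(v;v_1,\dotsc,v_k)$ with head~$v$ and new tail vertices $v_1,\dotsc,v_k$. Given a smooth \emph{label} $u_v:V\to\R$ for each vertex, the associated \emph{tree function} $a:V^n\to\R^n$ is
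\begin{equation}\label{eq:tree}
a_i(x)=\sum_{\iota}\ \prod_{(v;v_1,\dotsc,v_k)}w_{\iota(v)\iota(v_1)\dotsb\iota(v_k)}\ \prod_v u_v(x_{\iota(v)}),
\end{equation}
where $\iota$ runs over the maps from the vertices to~$C$ that send the root to~$i$. Let~$\Tc$ be the linear span of the tree functions. It is the smallest linear space that contains all $(u(x_i))_{i\in C}$ and is closed under \emph{products} $(a_ib_i)_{i\in C}$ and \emph{aggregation}
\[
(a^1,\dotsc,a^k)\mapsto\Big(\sum_{J\in C^k}w_{iJ}\,a^1_{j_1}\dotsb a^k_{j_k}\Big)_{i\in C}.
\]

\begin{lemma}\label{lem:sep}
We have $(x,i)\sim(x',i')$ if and only if $a_i(x)=a_{i'}(x')$ for all $a\in\Tc$.
\end{lemma}

\begin{proof}
Evaluate the elements of~$\Tc$ at the $2n$ cells of~$2\Hc$ in the state $(x,x')$. Suppose that $\bowtie$ is balanced and $(x,x')\in\Delta_\bt$. Labels are constant on the classes of~$\bowtie$, and both products and aggregation preserve this property. This proves one implication.

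Conversely, relate two cells of~$2\Hc$ if all elements of~$\Tc$ agree on them. Trees with one vertex show that $(x,x')\in\Delta_\bt$. The values of~$\Tc$ form a unital subalgebra of~$\R^{2n}$ that separates the classes, so this subalgebra contains their indicator functions. Aggregating the indicators of $D_1,\dotsc,D_k$ gives~\eqref{eq:bal}, which is therefore constant on classes.
\end{proof}

\begin{exam}\label{ex:graphs}
(i) For the complete graph, where $w_{ij}=1$ for all $i,j$, the tree functions $u(x_i)$ and $\sum_ju(x_j)$ determine $(x,i)$ up to a permutation of the cells. So the compatible vector fields on~$V^n$ are the $\mathbf S_n$-equivariant ones.\\
(ii) For the directed ring with $w_{i,i-1}=1$, paths give the tree functions $u(x_{i-m})$. The compatible vector fields on~$V^n$ are the $\Z_n$-equivariant ones.\\
(iii) Now change one weight of the ring to~$2$. Paths with constant labels then determine~$i$, and every vector field is compatible.\fin
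\end{exam}

\begin{lemma}\label{lem:dense}
Let $\varphi:\Omega\to\R^n$ be compatible, and let $L\subset K\subset\Omega$ be compact with $L$ collision-free. For all $p\in\N$ and $\delta>0$ there is $a\in\Tc$ with $|a-\varphi|<\delta$ on~$K$ and $\|a-\varphi\|_{C^p(L)}<\delta$.
\end{lemma}

\begin{proof}
Enlarge~$K$ so that it contains a compact collision-free neighborhood~$L'$ of~$L$. Regard~$\varphi$ and the elements of~$\Tc$ as functions of $(x,i)$. Let~$\Sc$ consist of the functions $h(a^1,\dotsc,a^m)$ with $h$ smooth and $a^l\in\Tc$. It suffices to find $a\in\Sc$ with $|a-\varphi|<\delta$ on $K\times C$ and $a=\varphi$ on $L'\times C$, since we can then approximate~$h$ by a polynomial.

First fix a collision-free $x\in\Omega$ and a cell~$i$. Let $\chi_j$ be a label that equals one near~$x_j$ and zero near the states of the other cells. If $b\in\Tc$, then aggregating $b\chi_{j_1},\chi_{j_2},\dotsc,\chi_{j_k}$ gives a function whose $i$th component equals $w_{iJ}b_{j_1}$ near~$x$. By induction along paths, local coordinates of every cell in~$U(i)$ are $i$th components of elements of~$\Tc$ near~$x$. By Remark~\ref{rem:comp}(ii), $\varphi_i$ locally depends on these coordinates only. Hence some $a\in\Sc$ satisfies $a_i=\varphi_i$ near~$x$.

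The same~$a$ satisfies $a_{i'}=\varphi_{i'}$ near~$x'$ whenever $x'\in\Omega$ is collision-free and $(x,i)\sim(x',i')$. Indeed, each class of the relation~$\bowtie$ involved has at most one cell in each copy. So any small change of~$x'$ can be matched by a small change of~$x$ within~$\Delta_\bt$, and both $a$ and~$\varphi$ are compatible.

Consequently, each $\sim$-class $\gamma\subset K\times C$ has a relatively open neighborhood~$Y_\gamma$ and a function $a^\gamma\in\Sc$ such that $|a^\gamma-\varphi|<\delta$ on~$Y_\gamma$ and $a^\gamma=\varphi$ on $Y_\gamma\cap(L'\times C)$. (If $\gamma$ misses $L'\times C$, take a constant.) By Lemma~\ref{lem:sep} and compactness, finitely many tree functions separate~$\gamma$ from $(K\times C)\smallsetminus Y_\gamma$. So some nonnegative $\psi^\gamma\in\Sc$ is positive on~$\gamma$ and vanishes on that set. Choose finitely many classes with $\sum\psi^\gamma>0$ on $K\times C$. There $\sum\psi^\gamma a^\gamma/\sum\psi^\gamma$ agrees with an element of~$\Sc$, which is as required.
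\end{proof}

\section{Emulation and averaging}\label{sec:averaging}

\subsection{Emulation}
We use two notions of approximation, one for vector fields up to conjugacy and one for solutions.

\begin{Def}\label{def:emu}
Let $F$ be a smooth vector field on~$\Omega$ and $\mathcal G$ a class of smooth vector fields.\\
(i) Let $L\subset K\subset\Omega$ be compact, $p\in\N$, and $\delta>0$. A vector field~$G$ \emph{emulates $F$ within $(K,L,p,\delta)$} if there is a diffeomorphism~$\Psi$ from a neighborhood of~$K$ onto an open subset of the domain of~$G$ with
\[
|\Psi-\mathrm{id}|<\delta\ \text{ and }\ |\Psi^*G-F|<\delta\ \text{ on }K,\qquad \|\Psi^*G-F\|_{C^p(L)}<\delta.
\]
(ii) The class~$\mathcal G$ \emph{emulates}~$F$ if it contains such a~$G$ for every $(K,L,p,\delta)$ with $L$ collision-free.\\
(iii) The class~$\mathcal G$ \emph{tracks}~$F$ if for every compact $K\subset\Omega$ and all $T,\delta>0$ there is $G\in\mathcal G$ with the following property: For each solution $x:[0,T]\to K$ of~$F$, the solution of~$G$ starting at~$x(0)$ exists on $[0,T]$ and stays within~$\delta$ of~$x(t)$.\fin
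\end{Def}

Note that tracking involves no change of coordinates.

\begin{lemma}\label{lem:chain}
{\rm(i)} Suppose that $F'$ emulates~$F$ within $(K,L,p,\delta)$ by means of~$\Psi$. For small~$\delta'$, any~$G$ that emulates~$F'$ within $(\Psi(K),\Psi(L),p,\delta')$ emulates~$F$ within $(K,L,p,\delta)$.\\
{\rm(ii)} A class that emulates~$F$ tracks~$F$.
\end{lemma}

\begin{proof}
(i) If $\Psi'$ is the second diffeomorphism, then $(\Psi'\circ\Psi)^*G-\Psi^*F'=\Psi^*(\Psi'^*G-F')$, and $\Psi$ is fixed.

(ii) Let $K'\subset\Omega$ be a compact neighborhood of~$K$, let $|DF|\leq\lambda$ on~$K'$, and let $G$ emulate~$F$ within $(K',\emptyset,1,\delta')$ with $\delta'$ small. By Brouwer's theorem, $x(0)=\Psi(z)$ for some~$z$ within~$\delta'$ of~$x(0)$. By Gr\"onwall's inequality, the solution of~$\Psi^*G$ starting at~$z$ stays within $\delta'(1+T)e^{\lambda T}$ of~$x(t)$. Its image under~$\Psi$ is the required solution of~$G$.
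\end{proof}

Part~(i) allows us to carry out finitely many emulations in succession, while moving $K$ and~$L$ by as little as we like in total. We do so without renaming these sets.

\subsection{Fast phases}
The following versions of the averaging theorem (cf.~\cite{SVM07}) allow one fast phase per cell. Fix $(K,L,p,\delta)$; we shrink~$\Omega$ to a smaller neighborhood of~$K$ whenever needed. Let~$\ell$ be a linear form on~$\R^d$ with $\ell(\e_1)\in\Z$. For small~$\mu$ with $1/\mu\in\N$, the \emph{fast phases} are
\[
s_j(x)=\ell(x_j)/\mu^2\in\T.
\]
We write oscillating functions as $R(x,s,\mu)$. They are smooth in the independent variables $x\in\Omega$, $s\in\T^n$, and $\mu$ near~$0$, and are evaluated at $s=s(x)$. Means over~$s$ and over~$s_j$ are denoted by $\av{\cdot}$ and~$\av{\cdot}_j$.

Let $Z_1,\dotsc,Z_n$ be closed in~$\Omega$. We call~$R$ \emph{local} if, for each~$j$, every $x\notin Z_j$ has a neighborhood on which~$R$ is independent of~$s_j$ for small~$\mu$. The symbol $O(\mu^m)$ stands for $\mu^m$ times a smooth local function. Let~$\Omega_1$ be the open set of points that lie in at most one~$Z_j$.

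A change of coordinates $x\mapsto x+h$ with $h=O(\mu)$ lifts to the map
\[
(x,s)\mapsto\big(x+h,\ (s_j+\mu^{-2}\ell(h_j))_{j\in C}\big),
\]
which preserves $s-s(x)$. In all cases below, the lift is smooth in~$\mu$ and is a diffeomorphism at $\mu=0$. For small~$\mu$ the change of coordinates is then a diffeomorphism near~$K$. Composition with it or its inverse preserves smooth local functions, because away from~$Z_j$ the lift commutes with translations of~$s_j$.

\begin{lemma}\label{lem:smooth}
Let $F$ be a smooth vector field with $\ell(F_j)\neq0$ on~$Z_j$ for all~$j$, and let $L\subset\Omega_1$. Suppose that $E(x,s)$ is smooth, vanishes for $x\in\Omega_1$, and satisfies $|E|<\delta$ on $K\times\T^n$. Then any family $F+E+O(\mu)$ emulates~$F$ within $(K,L,p,\delta)$ for small~$\mu$.
\end{lemma}

\begin{proof}
Expand the family as $F+E+\mu R_1(x,s)+\mu^2R_2(x,s)+\dotsb$. Let~$\chi$ have compact support in~$\Omega_1$ and equal one near~$L$. Given $m\geq1$, define $a=\sum_ja^j$ by
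\[
\partial_{s_j}a^j=\chi\,\frac{R_m-\av{R_m}_j}{\ell(F_j)},\qquad\av{a^j}_j=0,
\]
with $a^j=0$ off~$Z_j$, where the numerator vanishes. The map $x\mapsto x+\mu^{m+2}a$ is the identity off the support of~$\chi$, and its derivative is
\[
v\mapsto v+\mu^m\sum_j\ell(v_j)\,\partial_{s_j}a+O(\mu^{m+2})v.
\]
Pulling back by this map leaves $F,E,R_1,\dotsc,R_{m-1}$ unchanged and subtracts $\sum_j\ell(F_j)\partial_{s_j}a$ from~$R_m$. This sum equals $\chi(R_m-\av{R_m})$, since at a point of~$\Omega_1$ the function~$R_m$ depends on at most one phase.

Do this for $m=1,\dotsc,2p$. The result is still of the form $F+E+O(\mu)$. Near~$L$ it equals $F+\sum_{m\leq2p}\mu^m\bar R_m(x)+O(\mu^{2p+1})$, with $\bar R_m$ independent of~$s$. After substituting $s=s(x)$, each derivative of the remainder costs at most a factor~$\mu^{-2}$. So this family converges to~$F$ in~$C^p(L)$.
\end{proof}

\begin{lemma}\label{lem:avg}
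Let $\ell=\dy$ and $L\subset\Omega_1$. Let $G(x,s)$ be a local vector field with $\varphi_j=\dy(G_j)>0$ for all~$j$. Suppose that $G_i$ depends on~$s$ only through~$s_{k(i)}$, where $k:C\to C$ is the identity or is constant. Then for small~$\mu$, $G$ emulates within $(K,L,p,\delta)$ the vector field
\[
F_i=\av{G_i/\varphi_{k(i)}}\big/\av{1/\varphi_{k(i)}}.
\]
\end{lemma}

\begin{proof}
The function $(F_i-G_i)/\varphi_{k(i)}$ has mean zero. Let $a_i(x,s_{k(i)})$ be its primitive with mean zero, and put $\Phi(x)=x+\mu^2a$. Then $D\Phi\cdot G=F+O(\mu^2)$. At $\mu=0$ the lift of~$\Phi$ is $s_i\mapsto s_i+\dy(a_i)$. If $k(i)=i$, this is a circle diffeomorphism with derivative $\dy(F_i)/\varphi_i>0$. The other phases are translated by functions of~$s_{k(i)}$. So the lift is a diffeomorphism and $\Phi_*G=F+O(\mu)$. Now apply Lemma~\ref{lem:smooth} with $E=0$.
\end{proof}

We also need a simple form of the loop lemma of convex integration~\cite{G86}.

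\begin{lemma}\label{lem:loop}
Let $Y\subset\R^m$ be open and connected, and let $S$ be a compact subset of the interior of a simplex with vertices in~$Y$. There are a smooth loop $\omega:\T\to Y$ and a smooth function $\rho(v,s)>0$, defined for $v$ near~$S$ and $s\in\T$, such that
\[
\av{\rho(v,\cdot)}=1,\qquad\av{\rho(v,\cdot)\,\omega}=v.
\]
\end{lemma}

\begin{proof}
Let~$\omega$ rest at the $l$th vertex on an arc~$I_l$, and let $\beta_l\geq0$ have mean one and support in~$I_l$. For small $\eta>0$ and $v$ near~$S$, the point $(v-\eta\av\omega)/(1-\eta)$ has positive barycentric coordinates~$\lambda_l(v)$. Take $\rho=\eta+(1-\eta)\sum_l\lambda_l(v)\beta_l(s)$.
\end{proof}

The lemma applies to any compact subset of an open half-space or orthant~$Y$. For $m\geq2$ and $Y=\R^m\smallsetminus\{0\}$ it applies to any compact $S\subset\R^m$.

\section{Synchrony as the only obstruction}\label{sec:main}

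In this section $d\geq2$ and the hypernetwork~$\Hc$ is fixed. We first treat vector fields whose coupling acts in a single direction, and then reduce the other cases to this one.

\subsection{Steered vector fields}
For an integer $\Lambda\geq0$ put
\[
X=\e_1-\Lambda\e_2,\qquad\Pi(v)=(v_2+\Lambda v_1,v_3,\dotsc,v_d),
\]
so that $\Pi X=0$ and $v=\dy(v)X+(0,\Pi v)$ for all $v\in\R^d$.

\begin{Def}
A smooth vector field on~$\Omega$ is \emph{steered} if, for some~$\Lambda$, it has the form
\[
F_i(x)=f(x_i)+\varphi_i(x)X,
\]
where $\varphi_i$ is scalar and $f:V\to\R^d$ is smooth with $\Pi f$ nowhere zero.\fin
\end{Def}

In a steered system, some component of~$\Pi x_i$ is always moving, at a speed that depends on~$x_i$ alone. It will serve as the clock of cell~$i$. The idea of the next lemma is that cell~$j$ vibrates along~$X$, in step with its clock and with an amplitude~$b_j$. A suitable function of~$x_j$ alone then has an average proportional to~$b_j$, so that other cells can read~$b_j$ off the state of cell~$j$.

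\begin{lemma}\label{lem:cut}
Let $F^0$ be a steered vector field on~$V^n$ with internal part~$f$, and let $\ell$ be a component of~$\Pi$. Let $P\subset V$ be compact, suppose that $\nu=\ell(f)$ has no zero on~$P$, and suppose that no point of~$L$ has two cells in~$P$. Let~$u$ be smooth with support in the interior of~$P$, and let $b_j$, $M_{ij}$ be smooth functions on~$V^n$. Then
\[
F_i=F_i^0+X\sum_jM_{ij}\,u(x_j)\,b_j
\]
is emulated within $(K,L,p,\delta)$ by a vector field
\begin{equation}\label{eq:cut}
G_i=F_i^0+X\Big(g_1(x_i)b_i+\sum_jM_{ij}g_2(x_j)+g_3(x_i)b_i\sum_jM_{ij}g_4(x_j)\Big)
\end{equation}
with smooth $g_1,\dotsc,g_4:V\to\R$. If the matrix~$M$ is diagonal, one can take $g_3=0$.
\end{lemma}

\begin{proof}
We use the fast phases of~$\ell$ and the sets $Z_j=\{x\mid x_j\in P\}$.

\emph{The oscillations.} Let~$\chi$ be supported in~$P$ and equal to one on the support of~$u$. For a large integer~$N$, define functions on $V\times\T$ by
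\begin{align*}
A&=N^{-1/3}\,\chi\,(\cos Ny\,\cos s+\sin Ny\,\cos2s),\\
B&=N^{-2/3}\,\frac u\nu\,(2\sin Ny\,\sin s-\cos Ny\,\sin2s).
\end{align*}
On these functions a dot denotes~$\partial_s$ and a prime denotes the derivative along~$X$. Note that $A$ is even in~$s$ and $B$ is odd. Since $\dy(X)=1$, a direct computation gives
\begin{equation}\label{eq:means}
\av{A\dot B}=\av{\dot AB}=0,\qquad \nu\av{A\dot B'}=\nu\av{\dot A'B}=u.
\end{equation}
Here the formula for $\av{\dot A'B}=-\av{A'\dot B}$ follows by differentiating $\av{A\dot B}=0$ along~$X$.

Write $A_j=A(x_j,s_j)$, and similarly $B_j$ and~$\nu_j$. Put
\[
a_i=A_ib_i+\sum_jM_{ij}B_j,\qquad \Gamma_i=\nu_i\dot A_i'b_i\sum_jM_{ij}B_j,\qquad\Dc=\sum_j\nu_j\partial_{s_j},
\]
and define
\[
G_i=F_i^0+\big(\mu^{-1}\Dc a_i-\kappa\Gamma_i\big)X,
\]
where $\kappa=1$ for now. Since $s_j(x)$ is a function of~$x_j$, this has the form~\eqref{eq:cut}.

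\emph{The change of coordinates.} Substitute $x_i=z_i+(\mu a_i(z,s)+\mu^2c_i(z,s))X$, with a local function~$c$ to be chosen. As $\ell(X)=0$, the states $x$ and~$z$ have the same fast phases, and $\mathrm ds_j/\mathrm dt=\nu(x_j)/\mu^2$ along~$G$. In the equation for~$z_i$, the terms of order~$\mu^{-1}$ combine to $X$ times
\[
\mu^{-1}\sum_j\nu(x_j)\big(\partial_{s_j}a_i(x,s)-\partial_{s_j}a_i(z,s)\big)=W_i(z,s)+O(\mu).
\]
Here $W_i=\sum_la_l\,\Dc\,\partial_la_i$, and $\partial_l$ is the derivative along~$X$ in cell~$l$ at fixed~$s$. Therefore
\begin{equation}\label{eq:z}
\frac{\mathrm dz_i}{\mathrm dt}=F_i^0+(W_i-\kappa\Gamma_i-\Dc c_i)X+O(\mu).
\end{equation}
Expanding~$W_i$ gives
\begin{equation}\label{eq:W}
\begin{split}
W_i-\Gamma_i={}&\sum_jM_{ij}\nu_jA_j\dot B_j'\,b_j+\nu_iA_i\dot A_i'\,b_i^2+\sum_{j,k}M_{ij}M_{jk}\nu_j\dot B_j'B_k\\
&+\sum_la_l\Big(\nu_i\dot A_i\,\partial_lb_i+\sum_j\nu_j\dot B_j\,\partial_lM_{ij}\Big).
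\end{split}
\end{equation}
Once $a_l$ is written out, each summand has two oscillating factors, attached to cells $j$ and~$k$ say, and a coefficient that is independent of $s$ and~$N$.

\emph{Summands with $j\neq k$.} These are the possible resonances. They vanish on~$\Omega_1$, and they occur only in the last two terms of~\eqref{eq:W}. The functions $A,\dot A$ have size~$N^{-1/3}$, the functions $B,\dot B$ have size~$N^{-2/3}$, and $\dot B'$ has size~$N^{1/3}$. So their total contribution~$E$ to~\eqref{eq:z} is bounded on $K\times\T^n$ by a constant times~$N^{-1/3}$. Fix~$N$ so that $|E|<\delta$ there.

\emph{Summands with $j=k$.} Each of these depends on the single phase~$s_j$ and vanishes off~$Z_j$. Since $\nu_j\neq0$ on~$Z_j$, we can choose~$c$ such that $\Dc c$ is the sum of their oscillating parts. It remains to compute their means. By~\eqref{eq:means}, the first term of~\eqref{eq:W} has mean $\sum_jM_{ij}u(x_j)b_j$. Summands with two factors derived from~$A$, or two derived from~$B$, are odd in~$s_j$. The remaining ones contain $A\dot B$ or~$\dot AB$ and have mean zero by~\eqref{eq:means}.

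Thus~\eqref{eq:z} is the family $F+E+O(\mu)$, and $\ell(F_j)=\nu_j$. Lemma~\ref{lem:smooth} proves the first claim.

If $M$ is diagonal, take $\kappa=0$. Then $\Gamma_i=\nu_i\dot A_i'B_iM_{ii}b_i$ is one more summand with $j=k$, and its mean is $M_{ii}u(x_i)b_i$. The total mean is doubled, so we run the construction with $u/2$ in place of~$u$.
\end{proof}

\begin{prop}\label{prop:steered}
Every steered compatible vector field is emulated by the admissible vector fields of~$\Hc$.
\end{prop}

\begin{proof}
Let $F_i=f(x_i)+\varphi_iX$. Then $\varphi$ is compatible, and by Lemma~\ref{lem:dense} we may assume that it is a finite sum of tree functions. Define the \emph{rank} of a tree with~$h$ hyperedges to be~$2h$ if its root is the head of at least two hyperedges, and $2h+1$ otherwise. We use induction on the largest rank~$q$ that occurs in~$\varphi$. If $q\leq3$, then every tree has at most one hyperedge and $F$ is admissible.

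Let $q\geq4$, and let~$a$ be a tree function of rank~$q$ with $h\geq2$ hyperedges. We write it as
\[
a_i=\sum_jM_{ij}\,u(x_j)\,b_j
\]
by cutting the tree at a vertex with label~$u$.

If $q=2h$, we cut at the root. Dividing the hyperedges at the root into two nonempty groups gives $a_i=m_iu(x_i)b_i$, where $m$ and~$b$ are tree functions with fewer than~$h$ hyperedges. Here $M_{ij}=\delta_{ij}m_i$ is diagonal. The two new terms in~\eqref{eq:cut} are tree functions of rank less than~$q$.

If $q=2h+1$, some vertex~$v$ other than the root is the head of a hyperedge. Let~$b$ be the function of the subtree rooted at~$v$, with label~$1$ at~$v$. Let~$M_{ij}$ be the sum~\eqref{eq:tree} for the rest of the tree, restricted to $\iota(v)=j$ and again with label~$1$ at~$v$. The first two new terms in~\eqref{eq:cut} are tree functions with fewer than~$h$ hyperedges. The third belongs to the tree in which the subtree at~$v$ has been moved to the root. That tree has rank $2h<q$.

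In either case we split~$u$ by a partition of unity. Up to a piece that does not affect the vector field near~$K$, we obtain finitely many pieces, each supported in the interior of a small compact set~$P$. We choose~$P$ so that some component of~$\Pi f$ has no zero on it, and so that its diameter is less than half the least distance between two cells on~$L$. Lemma~\ref{lem:cut} now removes the pieces of all trees of rank~$q$, one after another. Each step yields a steered vector field with the same~$f$ and adds only trees of smaller rank. Lemma~\ref{lem:chain}(i) and the induction hypothesis complete the proof.
\end{proof}

\subsection{Oscillators}
Let $V=\T\times\R^{d-1}$. A smooth vector field~$F$ on~$\Omega$ is \emph{rotating} if $\dy(F_i)>0$ for all~$i$. Nothing is assumed about the other coordinates or about the strength of the coupling.

\begin{prop}\label{prop:rot}
Every rotating compatible vector field is emulated by the steered compatible vector fields.
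\end{prop}

\begin{proof}
Shrink~$\Omega$ to a relatively compact neighborhood of~$K$, and let $Y\subset\R^{d-1}$ be the half-space where the first entry is positive. For large~$\Lambda$, the functions $v_i=\Pi F_i$ take values in a compact subset of~$Y$. Choose $\omega$ and~$\rho$ for this set by Lemma~\ref{lem:loop}.

Choose smooth $\chi_1,\dotsc,\chi_q\geq0$ on~$V$ with $\sum\chi_m\leq1$, and with equality at all cell states that occur in~$\Omega$. We require that~$\chi_m$ be supported in the interior of a compact set~$P_m$ whose diameter is less than half the least distance between two cells on~$L$. Let $\tilde\chi_m:V\to[0,1]$ be smooth, supported in~$P_m$, and equal to one on the support of~$\chi_m$. Starting from $\varphi_i^0=\dy(F_i)$, define
\begin{gather*}
\rho_i^m=1+\tilde\chi_m(x_i)\big(\rho(v_i(x),y_i/\mu_m^2)-1\big)>0,\qquad\varphi_i^m=\varphi_i^{m-1}/\rho_i^m,\\
F_i^m=\varphi_i^mX+\Big(0,\ \sum_{l\leq m}\chi_l(x_i)\,\omega(y_i/\mu_l^2)+\sum_{l>m}\chi_l(x_i)\,v_i(x)\Big).
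\end{gather*}
Then $F^0=F$. Each~$F^m$ is compatible, since $F^m_i$ is a function of $x_i$ and~$F_i(x)$, and this function is the same for all~$i$.

Fix $\mu_1,\dotsc,\mu_{m-1}$, treat $y_i/\mu_m^2$ as the fast phase~$s_i$, and put $Z_j=\{x\mid x_j\in P_m\}$. The average of~$F^m$ in Lemma~\ref{lem:avg} is $\av{\rho_i^mF_i^m}=F_i^{m-1}$. Hence, if $\mu_1,\mu_2,\dotsc$ are chosen small in turn, $F^q$ emulates~$F$ within the given bounds. Finally, $F^q$ is steered with
\[
f=\Big(0,\sum_l\chi_l\,\omega(y/\mu_l^2)\Big)+\Big(1-\sum_l\chi_l\Big)\e_2,
\]
because $\Pi f$ takes values in the convex set~$Y$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Hc$ be a hypernetwork with cell phase space $V=\T\times\R^{d-1}$, $d\geq2$, and let $F$ be a rotating vector field on an open set $\Omega\subset V^n$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F$ is compatible with~$\Hc$;
\item[\rm(ii)] the admissible vector fields of~$\Hc$ emulate~$F$;
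\item[\rm(iii)] the admissible vector fields of~$\Hc$ track~$F$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{prop:rot} and~\ref{prop:steered} show that (i) implies~(ii), and Lemma~\ref{lem:chain} shows that (ii) implies~(iii).

Assume~(iii), and let $(x,i)\sim(x',i')$ with $x,x'\in\Omega$. Synchrony subspaces of~$2\Hc$ are invariant under $G\times G$ for every admissible~$G$. So the solutions of~$G$ starting at $x$ and~$x'$ satisfy $x_i(t)=x'_{i'}(t)$. By~(iii), the same holds for~$F$ and small $t\geq0$. Differentiating at $t=0$ gives $F_i(x)=F_{i'}(x')$.
\end{proof}

\begin{rem}
The form~\eqref{eq:adm} is preserved if the same diffeomorphism is applied in each cell, and $f,Q_k$ may be cut off away from the region of interest. So Theorem~\ref{thm:main} also covers cells in~$\R^d$ that wind around a solid torus, such as a neighborhood of a limit cycle. Moreover, any compatible system with cells in~$\R^m$, $m\geq1$, becomes rotating if one adds a variable with $\dot y_i=1$ to each cell. One extra variable per cell therefore suffices to track it, whatever the initial values of these variables.\fin
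\end{rem}

\subsection{Arbitrary vector fields}
Now let $V=\R^d$. We can drop the assumption of rotation if we allow a small set of exceptional initial values. Let~$\mathfrak m$ be the sum of the Lebesgue measures on all synchrony subspaces of~$\Hc$, including~$V^n$ itself. Thus a set of small measure is small within every synchrony pattern.

\begin{thm}\label{thm:measure}
Let $V=\R^d$, $d\geq3$. A smooth vector field~$F$ on~$V^n$ is compatible with~$\Hc$ if and only if the following holds. For all $T,\delta>0$ and every compact set~$K$ of initial values whose solutions exist on $[0,T]$, there are an admissible vector field~$G$ and a set $K_0\subset K$ with $\mathfrak m(K_0)<\delta$ such that the solutions of $F$ and~$G$ starting at any point of $K\smallsetminus K_0$ stay within~$\delta$ of each other on $[0,T]$.
\end{thm}

\begin{proof}
Suppose that the approximation property holds, and let $\bowtie$ be balanced for~$2\Hc$. The two projections map~$\Delta_\bt$ linearly onto synchrony subspaces of~$\Hc$, so preimages of $\mathfrak m$-null sets are null in~$\Delta_\bt$. Let~$K$ be a large ball and $T$ small, and choose~$G^m$ for $\delta=2^{-m}$. By the Borel--Cantelli lemma, the solutions of $G^m\times G^m$ converge to those of $F\times F$ for almost every initial value in $\Delta_\bt\cap K^2$. So $F\times F$ is tangent to~$\Delta_\bt$ almost everywhere, and hence everywhere.

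Conversely, let $F$ be compatible and $\delta<1$. We use a volume argument as in Anosov's averaging theorem~\cite{LM88}. Write $F_i=(\varphi_i,v_i)\in\R\times\R^{d-1}$. After adding the same arbitrarily small constant to all~$\varphi_i$, we may assume that the sets $\{\varphi_i=0\}$ are $\mathfrak m$-null. Let~$\Omega$ be an open ball that contains all points within distance one of the solutions under consideration. Apply Lemma~\ref{lem:loop} with $Y=\R^{d-1}\smallsetminus\{0\}$ and $S=\bigcup_iv_i(\overline\Omega)$. Put $s_i=y_i/\varepsilon$, $\rho_i=\rho(v_i(x),s_i)$, and
\[
F^\varepsilon_i=\big(\varphi_i/\rho_i,\ \omega(s_i)\big).
\]
This vector field is compatible and steered, with $\Lambda=0$, on a neighborhood of~$\overline\Omega$. For an initial value in~$K$, let $x(t)$ and~$x^\varepsilon(t)$ be the solutions of $F$ and~$F^\varepsilon$. Let~$\tau$ be the smaller of~$T$ and the exit time of~$x^\varepsilon$ from~$\Omega$. Below, $c$ denotes constants that are independent of $\varepsilon$ and of a further parameter $\eta>0$.

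Let~$\Delta$ be a synchrony subspace; it is invariant under~$F^\varepsilon$. Use the states of a set~$D$ of class representatives as coordinates on~$\Delta$, and let $\varrho=\prod_{i\in D}\rho_i$. For $i\in D$, the $y_i$-component of~$\varrho F^\varepsilon$ does not involve~$s_i$. Hence the divergence of~$\varrho F^\varepsilon$ on $\Delta\cap\Omega$ is bounded independently of~$\varepsilon$, and so are $\varrho$ and~$1/\varrho$. Liouville's theorem gives
\begin{equation}\label{eq:liou}
\int_K\int_0^\tau g(x^\varepsilon(t))\,\mathrm dt\,\mathrm d\mathfrak m\leq c\int_\Omega g\,\mathrm d\mathfrak m
\end{equation}
for every continuous $g\geq0$.

Next, define $a_i(x,s_i)$ with mean zero by
\[
\partial_{s_i}a_i=\Big(\rho_i-1,\ \rho_i\,(v_i-\omega)\frac{\varphi_i}{\varphi_i^2+\eta^2}\Big).
\]
Along~$F^\varepsilon$ we have
\[
\frac{\mathrm d}{\mathrm dt}(x_i+\varepsilon a_i)=F_i+\Big(0,\ (\omega-v_i)\frac{\eta^2}{\varphi_i^2+\eta^2}\Big)+\varepsilon\,\partial_xa_i\cdot F^\varepsilon .
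\]
With $g_\eta=\sum_i\eta^2/(\varphi_i^2+\eta^2)$, Gr\"onwall's inequality yields
\begin{equation}\label{eq:gron}
\sup_{t\leq\tau}|x^\varepsilon(t)-x(t)|\leq c\int_0^\tau g_\eta(x^\varepsilon(t))\,\mathrm dt+c_\eta\varepsilon,
\end{equation}
where $c_\eta$ is independent of~$\varepsilon$. By dominated convergence, $\int_\Omega g_\eta\,\mathrm d\mathfrak m\to0$ as $\eta\to0$. Choose first~$\eta$ and then~$\varepsilon$ small. By~\eqref{eq:liou} and Markov's inequality, the right-hand side of~\eqref{eq:gron} is then less than~$\delta/2$ outside a set of measure less than~$\delta$. Outside this set $\tau=T$. Finally, the admissible vector fields track~$F^\varepsilon$ by Proposition~\ref{prop:steered} and Lemma~\ref{lem:chain}(ii).
\end{proof}

\subsection{Comparing hypernetworks}
Networks are traditionally called equivalent if they have the same admissible vector fields~\cite{DS05,ABD23}. For limits of flows we obtain a much coarser classification.

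\begin{cor}\label{cor:compare}
Let $\Hc,\Hc'$ be hypernetworks on~$C$ and $V=\T\times\R^{d-1}$, $d\geq2$. The admissible vector fields of~$\Hc$ track every rotating admissible vector field of~$\Hc'$ if and only if every balanced relation of~$2\Hc$ is balanced for~$2\Hc'$. For $V=\R^d$, $d\geq3$, the same condition decides whether~$\Hc$ approximates every admissible vector field of~$\Hc'$ in the sense of Theorem~\ref{thm:measure}.
\end{cor}

\begin{proof}
If the condition holds, then the admissible vector fields of~$\Hc'$ are compatible with~$\Hc$ by Remark~\ref{rem:comp}(i), and the theorems apply.

Conversely, let $\bowtie$ be balanced for~$2\Hc$, and take a point of~$\Delta_\bt$ at which different classes have different states. For each class~$D$, let~$\chi_D$ be a bump function that equals one at the state of~$D$ and zero at the others. Consider the admissible vector field of~$\Hc'$ whose only nonzero coupling function is $Q_k(z;z_1,\dotsc,z_k)=\chi_{D_1}(z_1)\dotsb\chi_{D_k}(z_k)\e_2$, with $f=\e_1$. By the theorems it is compatible with~$\Hc$. This says that the sum~\eqref{eq:bal} for~$2\Hc'$ is constant on the classes of~$\bowtie$.
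\end{proof}

\begin{exam}\label{ex:order}
(i) Let cell~$5$ receive hyperedges with tails $\{1,2\}$ and $\{3,4\}$, and let cell~$6$ receive hyperedges with tails $\{1,3\}$ and $\{2,4\}$, all of weight one. Replacing each hyperedge by two edges creates the new synchrony subspace $\{x_5=x_6\}$. So the resulting graph cannot reproduce the hypernetwork.\\
(ii) Let $n\geq4$. For each even permutation~$\sigma$, take a hyperedge of weight one with head~$\{\sigma(n)\}$ whose tail contains $\sigma(l)$ exactly~$l$ times, $1\leq l<n$. The symmetry group is the alternating group. This group is $(n-2)$-transitive, so a hypernetwork of order at most $n-3$ with these symmetries is $\mathbf S_n$-symmetric. By Remark~\ref{rem:comp}(iii), no hypernetwork of order at most $n-3$ has exactly the same limit flows. High order thus gives rise to new combinations of synchrony constraints.\fin
\end{exam}

\section{Pairwise networks---a case study}\label{sec:pair}

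We now return to the question of what pairwise coupling can do. In this section $V=\T\times\R^{d-1}$ and $n\geq2$.

\subsection{Identical cells}
Theorem~\ref{thm:main} and Example~\ref{ex:graphs} give the following result, which contains the claims of Example~\ref{ex:first}.

\begin{cor}
Let $d\geq2$ and let $F$ be a rotating vector field on~$V^n$. Then $F$ is emulated and tracked by the systems
\begin{enumerate}
\item[\rm(i)] $\dot x_i=\sum_jg(x_i,x_j)$, if $F$ is $\mathbf S_n$-equivariant;
\item[\rm(ii)] $\dot x_i=g(x_i,x_{i-1})$, if $F$ is $\Z_n$-equivariant;
\item[\rm(iii)] $\dot x_i=f(x_i)+w_ig(x_i,x_{i-1})$ with $w=(2,1,\dotsc,1)$, in all cases.
\end{enumerate}
\end{cor}

Emulation also gives exact statements for infinite time. Recall that a compact hyperbolic set of a flow persists, up to orbit equivalence, under $C^1$-small perturbations, and that a hyperbolic attractor remains one~\cite[Chapter~18]{KH95}. So every collision-free hyperbolic set of~$F$ occurs in the pairwise systems above. Cluster states can be treated as well.

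\begin{cor}\label{cor:cluster}
Let $d\geq2$, let $F$ be rotating and $\mathbf S_n$-equivariant on~$V^n$, and let $\Delta$ be the synchrony subspace of a partition of~$C$ into clusters. Suppose that $F|_\Delta$ has a hyperbolic attractor on which different clusters always have different states. Then some system $\dot x_i=\sum_jg(x_i,x_j)$ has an orbit equivalent hyperbolic attractor in~$\Delta$, arbitrarily close to the given one, that is asymptotically stable in~$V^n$.
\end{cor}

\begin{proof}
Let $D_1,\dotsc,D_m$ be the clusters and identify~$\Delta$ with~$V^m$. The quotient of the complete graph has weights $w_{ab}=\#D_b$, and its tree functions are the restrictions of those of the complete graph. By Lemma~\ref{lem:sep}, $F|_\Delta$ is compatible with the quotient. Apply Theorem~\ref{thm:main} to the quotient, with $p=1$ and $K=L$ a neighborhood of the attractor. This gives a function~$g$ with the desired attractor within~$\Delta$.

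Now add $\kappa\chi(z'-z)(z'-z)$ to $g(z,z')$, where $\chi$ equals one near~$0$ and has small support. Near the attractor, the vector field on~$\Delta$ is unchanged. The linearized equation for the difference~$\xi$ of two cells $i,i'\in D_a$ becomes
\[
\dot\xi=\Big(\sum_j\partial_1g(x_i,x_j)-\kappa\,\#D_a\Big)\xi,
\]
with the original~$g$. For large~$\kappa$, all directions transverse to~$\Delta$ contract uniformly.
\end{proof}

\subsection{Nonidentical cells}
If each edge may have its own coupling function, then collisions play no role, and we can include phase oscillators.

\begin{thm}\label{thm:nonid}
Let $d\geq1$ and fix a strongly connected directed graph on~$C$. Let~$F$ be a rotating vector field on~$V^n$, let $K\subset V^n$ be compact, $p\in\N$, and $\delta>0$. Then there are smooth functions~$g_{ij}$ such that
\[
G_i(x)=\sum_{j\to i}g_{ij}(x_i,x_j)
\]
emulates~$F$ within $(K,K,p,\delta)$.
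\end{thm}

\begin{proof}
Every cell has an input, so terms that depend on~$x_i$ alone can be absorbed into some~$g_{ij}$.

Let $d\geq2$. After translating the cells separately in the $\R^{d-1}$-direction, we have $K\subset\Omega=U_1\times\dotsb\times U_n$ with pairwise disjoint open sets $U_i\subset V$. So $K$ is collision-free. Give the edges weight one, and suppose that $(x,i)\sim(x',i')$ with $x,x'\in\Omega$. The relation involved can only pair the two copies of one cell, so $i=i'$. If it pairs the copies of a cell, then by balance it pairs the copies of each input of that cell. Strong connectivity gives $x=x'$. Thus $F$ is compatible on~$\Omega$, and Theorem~\ref{thm:main} applies.

Let $d=1$ and $K=\T^n$. We use Lemma~\ref{lem:avg} with a single fast phase~$s_k$, so that $Z_k=\T^n$ and the other~$Z_j$ are empty. For each~$i$ we keep a set~$S_i$ of cells on which~$F_i$ may depend. It contains~$i$ and its inputs, and initially $S_i=C$. There are two operations, both of which keep all components positive.

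\emph{(a) Making $F_i$ additive.} Let $h(t)=\exp(\lambda(1-\cos t))$. As $\lambda\to\infty$, the kernels $1/\sum_{m\in S_i}h(y_m)$, once normalized, form an approximate identity on~$\T^{S_i}$. Convolve~$1/F_i$ with such a kernel and pass to a Riemann sum. This approximates~$1/F_i$ in any~$C^p$ norm by
\[
\frac1q\sum_{l=1}^q\frac1{H_l},\qquad H_l=\sum_{m\in S_i}h_{lm}(y_m),\qquad h_{lm}>0.
\]
Let $\beta_1,\dotsc,\beta_q\geq0$ be a smooth partition of unity on~$\T$ that agrees, off a set of small measure, with the indicators of~$q$ equal arcs. Then $\av{1/\sum_l\beta_l(s_i)H_l}$ is $C^p$-close to~$1/F_i$. By Lemma~\ref{lem:avg} we may replace~$F_i$ by
\begin{equation}\label{eq:add}
\sum_{l=1}^q\beta_l(y_i/\mu^2)\sum_{m\in S_i}h_{lm}(y_m)
\end{equation}
and leave the other components as they are.

\emph{(b) Relaying a distant cell.} Suppose that the shortest directed path from some $m\in S_i$ to~$i$ has length at least two. Let~$k$ be the cell that precedes~$i$ on it. Bring~$F_i$ into the form~\eqref{eq:add}, and apply Lemma~\ref{lem:loop} to the values of $v(y_m)=(h_{lm}(y_m))_l$ in the positive orthant of~$\R^q$. With a new fast phase~$s_k$, replace $h_{lm}(y_m)$ by~$\omega_l(s_k)$ in~\eqref{eq:add}, and replace~$F_k$ by $F_k/\rho(v(y_m),s_k)$. The average in Lemma~\ref{lem:avg} is the vector field before these replacements. We have removed~$m$ from~$S_i$ and added it to~$S_k$.

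Operation~(b) decreases $\sum_i\sum_{m\in S_i}\operatorname{dist}(m,i)$. After finitely many steps, each~$S_i$ consists of~$i$ and its inputs. Applying~(a) to every cell gives the required form.
\end{proof}

In particular, suppose that a property of vector fields on~$\T^n$ is invariant under smooth conjugacy and holds on a nonempty $C^p$-open set of rotating vector fields. Then it holds for some pairwise network on every strongly connected graph. Kuramoto models with interactions of any order become rotating when a common frequency is added, so Theorem~\ref{thm:nonid} applies to all of them.

\subsection{Two restrictions that cannot be removed}
For identical cells, both the assumption $d\geq2$ and the exclusion of collisions from the smooth approximation are necessary in Theorem~\ref{thm:main}.

\begin{exam}
Let $V=\T$, and let the only input of cell $i\in\{1,2,3\}$ be a self-loop of weight~$i$. The constant vector field $F=(2,1,2)$ is compatible. Admissible systems have the form $\dot y_i=f(y_i)+i\,g(y_i)$. If all three cells make full turns, then their periods $T_i=\int_\T\mathrm dy/(f+ig)$ satisfy $2T_2\leq T_1+T_3$ by convexity. The periods of~$F$ are $\pi,2\pi,\pi$, so $F$ is not tracked.\fin
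\end{exam}

\begin{exam}\label{ex:floquet}
Consider the ring $\dot x_i=g(x_i,x_{i-1})$ with $n=4$ and $x_i=(y_i,r_i)\in\T\times\R$. The system
\[
\dot y_i=c+\sum_m\alpha_m\sin(y_{i+m}-y_i),\qquad\dot r_i=\sum_m\beta_mr_{i+m}
\]
is compatible, and it is rotating for large~$c$. Its linearization along the synchronous orbit in $\{r=0\}$ splits into modes indexed by the fourth roots of unity~$\zeta$. Choose the coefficients so that the exponents are $\{0,-1\}$ for $\zeta=1$, $\{-2,-3\}$ for $\zeta=-1$, and $\{1,2\}$ for both $\zeta=\pm\mathrm i$.

Suppose that the ring could emulate this system within $(K,K,1,\delta)$ for arbitrarily small~$\delta$, with $K$ a neighborhood of the orbit. It would have a hyperbolic periodic orbit whose exponents have nearly these real parts, and this orbit would be its only invariant set in a fixed neighborhood. The original orbit attracts within the full synchrony subspace, so by tracking the ring has an invariant set nearby in that subspace. Hence the new orbit is synchronous.

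Its modes satisfy $\dot\xi=(\partial_1g+\zeta\,\partial_2g)\xi$. By Liouville's formula, the real parts of the exponents of mode~$\zeta$ add up to $a+b\operatorname{Re}\zeta$ for some real $a,b$. The modes $\zeta=\pm\mathrm i$ are conjugate, so they carry the repeated values $1$ and~$2$, and $a\approx3$. The modes $\zeta=\pm1$ then give $2a\approx-6$, a contradiction.\fin
\end{exam}

\section{Discussion}\label{sec:discussion}

Balanced relations were introduced to describe invariant subspaces. Our results show that, once the hypernetwork is doubled, they describe every constraint on oscillator dynamics that is closed under locally uniform limits of flows. The number of cells in a hyperedge and the values of the weights matter for such constraints only through these relations. In particular, a finite record of trajectories, measured with finite precision, cannot by itself rule out pairwise coupling. This remains true if all initial values in a compact set are sampled.

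The price is the complexity of the coupling functions, and some price is unavoidable. Suppose that pairwise vector fields with a uniform local $C^1$ bound track~$F$. By the Arzel\`a--Ascoli theorem, $F$ is then a locally uniform limit of them, so its mixed derivatives in two different input cells vanish. Higher-order models are therefore distinguished by their economy, and any inference of higher-order interactions from data has to rest on a restriction of the coupling functions. Our construction uses many nested scales and gives no useful bound on them. It also does not preserve special structure such as coupling through phase differences.

Several questions remain open. We do not know whether the exceptional set in Theorem~\ref{thm:measure} can be removed, or whether that theorem holds for $d=2$. It would be valuable to have sharp bounds on the derivatives that are needed to emulate an interaction of given order with given accuracy. Finally, Example~\ref{ex:floquet} shows that the transverse Floquet exponents of exactly synchronous states depend on more than the balanced relations. Finding the invariant that governs smooth approximation across the synchrony subspaces is a natural next step.

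\end{document}
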